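\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathfrak c}
\newcommand{\Vc}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathbf C}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\last}{last}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[A Representation Theorem for Clones of Spaces]{A Representation Theorem for\\ Clones of Topological Spaces}
\author{Claude}
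\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every variety, the free algebras of large enough rank carry a connected metrizable topology whose continuous operations are exactly the polynomial ones. As a consequence, the ideals of the interpretability lattice that arise from nonempty topological spaces are precisely the principal ideals containing the theory of a constant.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine which systems of equations can be told apart by the topological spaces on which they have continuous solutions. A space is \emph{compatible} with a set $\Sigma$ of equations if it carries continuous operations satisfying $\Sigma$. The study of this relation goes back to Wallace's question ``Which spaces admit what structures?''~\cite{Wallace} and has been developed at length by Taylor~\cite{TaylorClone,TaylorSpaces,TaylorClass}. Compatibility with $\Sigma$ may entail compatibility with another set $\Gamma$ for a purely formal reason: operations satisfying $\Gamma$ may be definable by terms from those of $\Sigma$ and a constant. The problem is to know whether there can be any other reason. Even concrete instances have proved difficult. Taylor asked, for example, whether some space admits a lattice structure but no modular one, and this was left open in~\cite{Bergman}.

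To show that a space is \emph{not} compatible with $\Gamma$, one has to control its \emph{clone}, that is, all of its continuous finitary operations. The best one can hope for is a topological algebra in which the only continuous operations are the unavoidable ones, the polynomials. Trnkov\'a~\cite{TrnkovaSemirigid} obtained such algebras when no equation is imposed. With equations, two obstacles appear. Terms have no normal form on which to base the definition of a topology. Moreover, the equations force the space to have a great many self-maps (for groups, it must be homogeneous), and these must be prevented from being patched together into new ones.

We prove that such algebras exist in \emph{every} variety. More precisely, let $B$ be obtained from an arbitrary algebra by freely adding $\kappa$ generators, where $\kappa$ is at least the continuum and at least the size of the algebra and of the signature. Then $B$ has a connected metrizable topology for which
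\[ \text{continuous}\iff\text{separately continuous}\iff\text{polynomial} \]
holds for all finitary operations (Theorem~\ref{thm:main}). Thus every abstract clone becomes the clone of a metrizable space once enough constants are freely added. This solves the problem above: every nonempty space compatible with $\Sigma$ is compatible with $\Gamma$ if and only if $\Gamma$ is interpretable in $\Sigma$ enriched with a constant (Corollary~\ref{cor:completeness}). All the proofs are in ZFC.

The algebra $B$ is the union of an $\omega$-chain of free extensions. At each step, any two elements $a,b$ are joined by a connected set of fresh generators accumulating at both. These sets are so rigid that a continuous map must be given by a single polynomial along one of them, hence also at $a$ and $b$. Continuous operations therefore preserve all congruences, and on a large free extension this forces them to be polynomial. The argument never looks at the shape of a term, only at the finite set of generators on which it depends.

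\paragraph{Related work} The closest result is Trnkov\'a's theorem that the clone of a variety defined by no equations, with sufficiently many constants, is the clone of a metrizable space~\cite{TrnkovaSemirigid}; see also~\cite{SichlerTrnkova}. She also represented every monoid by the nonconstant self-maps of a space whose continuous binary operations depend on only one variable~\cite{TrnkovaCoconnected}. Van Mill~\cite{vanMill} constructed a topological group whose only homeomorphisms are the translations. Taylor determined all the equations compatible with certain particular spaces, such as the circle and the dyadic solenoid~\cite{TaylorSpaces}, \cite[\S~4.3.1]{TaylorClass}. A space admitting a modular but no distributive lattice structure was found by Bergman and Taylor~\cite{Bergman}. We know of no earlier result that applies to arbitrary equations.

Several of our tools are borrowed. The diagonal argument of Lemma~\ref{lem:Y} is the classical way of producing rigid subsets of the plane, as in~\cite{deGroot,vanMill}. The combination of well-founded trees and ladders in Proposition~\ref{prop:schemes} is adapted from the construction of rigid systems of modules by Shelah and Corner~\cite{Shelah,Corner}. Topologizing an algebra by means of step functions is due to Hartman and Mycielski~\cite{HM}, and free algebras in arbitrary varieties were topologized by \'Swierczkowski~\cite{Swierczkowski}. The technique of building a topological model along an $\omega$-chain, with fresh constants at each step witnessing that old points lie in prescribed closures, is found in the work of Ghilardi and Marqu\`es~\cite[\S~4]{GM}.

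\paragraph{Overview of the paper} The algebraic facts that we need are collected in \S~\ref{sec:prelim}. In \S~\ref{sec:rigid}, we prepare the rigid sets which will serve as generators. The metric is defined and the main theorem is proved in \S~\ref{sec:representation}. In \S~\ref{sec:equations}, we draw the consequences for compatibility and give a categorical form of the theorem.

\paragraph{Notations} We write $\cc=2^{\aleph_0}$. ``Countable'' includes finite. The plane carries the maximum norm, and a \emph{Cantor set} is a subset homeomorphic to $2^\omega$. A \emph{club} is a closed unbounded subset of a regular uncountable cardinal.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Free extensions and polynomials}

We fix a variety $\Vc$ with finitary operations. It may have any nonempty set $S$ of sorts; this generality is only used in \S~\ref{subsec:categories}, and the reader can assume until then that there is one sort. An algebra $B$ is regarded as the disjoint union of its sorts $B_s$, and an \emph{operation on $B$} is an arbitrary map $B_{s_1}\times\dots\times B_{s_k}\to B_s$. The \emph{size} of $\Vc$ is the number of its sorts and operation symbols.

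Given $A\in\Vc$ and a sorted set $X$ of \emph{generators}, the \emph{free extension} $A[X]$ is the coproduct in $\Vc$ of $A$ and the free algebra on $X$. In this section, we assume that every sort of $A$ is nonempty. A \emph{substitution} is a homomorphism $A[X]\to A[X']$ under $A$. It is determined by an arbitrary sort-preserving map $X\to A[X']$.

Let $F\subseteq X$. The substitution $A[F]\to A[X]$ has a retraction $r$ which sends the generators outside $F$ into $A$, so we treat $A[F]$ as a subalgebra of $A[X]$. If $z\in A[F]\cap A[F']$, then $z=r(z)\in A[F\cap F']$. Hence for each $z\in A[X]$ there is a least finite $F$ with $z\in A[F]$. It is called the \emph{support} of $z$ and written $\supp z$.

\begin{lemma}\label{lem:rename}
Let $h:A[X]\to A[X']$ be a substitution which acts on $F\subseteq X$ as a \emph{renaming}, i.e., by a sort-preserving map $\rho:F\to X'$. Then $\supp h(z)\subseteq\rho(\supp z)$ for all $z\in A[F]$. If $\rho$ is injective, then equality holds and $h$ is injective on $A[F]$.
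\end{lemma}

\begin{proof}
For each $F_0\subseteq F$, the substitution $h$ maps $A[F_0]$ onto $A[\rho F_0]$. If $\rho$ is injective, it does so isomorphically.
\end{proof}

A \emph{polynomial} of $A[X]$ is an element $p$ of $A[X\sqcup\Xi]$, where $\Xi$ is a sorted set. The elements of $X\cap\supp p$ are the \emph{parameters} of $p$, and those of $\Xi\cap\supp p$ are its \emph{variables}. Substituting elements of $A[X]$ for the variables yields a \emph{polynomial operation} in the usual sense. By Lemma~\ref{lem:rename}, two polynomials are equal as soon as they agree on one tuple of distinct generators which are not among their parameters.

\subsection{Operations preserving congruences}

Polynomial operations preserve all congruences. The converse, known as \emph{affine completeness}~\cite{KaarliPixley}, holds in large free extensions. We make no claim of novelty for this fact.

\begin{lemma}\label{lem:affine}
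If $X$ has uncountably many elements of each sort, then every operation $f$ on $A[X]$ which preserves all congruences is polynomial.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a countable set of tuples in the domain of $f$. Choose a tuple $\bar x$ of distinct generators, of the appropriate sorts, outside the supports of the entries of $\bar a$ and of $f(\bar a)$ for all $\bar a\in\Lambda$. Let $p$ be the polynomial obtained from $f(\bar x)$ by renaming the $x_i$ into variables. Given $\bar a\in\Lambda$, let $h$ be the substitution which sends $x_i$ to $a_i$ and fixes the other generators. Then $h(x_i)=a_i=h(a_i)$. Since $f$ preserves the kernel of $h$,
\[ p(\bar a)=h(f(\bar x))=h(f(\bar a))=f(\bar a). \]
So $f$ agrees with a polynomial on each countable set.

Now let $\Lambda_0$ be a countably infinite set of tuples of generators in which no generator occurs twice. At most one polynomial agrees with $f$ on $\Lambda_0$. Therefore the polynomial which agrees with $f$ on $\Lambda_0\cup\{\bar a\}$ does not depend on $\bar a$.
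\end{proof}

\paragraph{Main result} In view of this lemma, Theorem~\ref{thm:main} amounts to finding a metric on $A[X]$ for which the polynomial operations are continuous, while every continuous unary operation agrees with a polynomial on any two given points.

\section{The rigid sets of generators}
\label{sec:rigid}

This section involves no algebra. In \S~\ref{subsec:plane}, we construct $\cc$ mutually rigid subsets of the plane. They suffice when $\kappa=\cc$, and in particular for all the applications to countable signatures. For larger $\kappa$, we glue copies of these sets along segments, following a pattern described in \S~\ref{subsec:schemes}.

\subsection{Rigid subsets of the plane}
\label{subsec:plane}

Consider the two \emph{base points} $o_0=(0,0)$ and $o_1=(2,0)$, and the segments $Q_k=[2k+4,2k+5]\times\{0\}$ for $k\in\omega$. The sets $\{o_0\},\{o_1\},Q_0,Q_1,\dots$ are at distance at least $1$ from each other. The complement $\Omega$ of their union is open, dense and connected.

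\begin{lemma}\label{lem:Y}
There are pairwise disjoint sets $Y_c\subseteq\RR^2\setminus\{o_0,o_1\}$ for $c<\cc$, with union $Y$, such that for each $c$:
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} $Y_c$ meets every uncountable Borel subset of $\RR^2$ in an uncountable set.
\item\label{Y2} If $Z$ is a Borel subset of the space $Y_c$ and $\varphi:Z\to Y$ is continuous, then there is a countable set $\Lambda$ such that $\varphi(y)\in\{y\}\cup\Lambda$ for all $y\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
List as $(c_\alpha,K_\alpha,\psi_\alpha)_{\alpha<\cc}$ all the triples in which $c_\alpha<\cc$, $K_\alpha\subseteq\RR^2$ is a Cantor set, and $\psi_\alpha:K_\alpha\to\RR^2$ is a continuous injection without fixed points. Choose recursively $y_\alpha\in K_\alpha$ so that $y_\alpha$ and $\psi_\alpha(y_\alpha)$ differ from the base points and from all $y_\beta$ and $\psi_\beta(y_\beta)$ with $\beta<\alpha$. This excludes fewer than $\cc$ points of $K_\alpha$. Put $Y_c=\{y_\alpha: c_\alpha=c\}$. By construction, $\psi_\alpha(y_\alpha)\notin Y$ for all $\alpha$.

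Taking for $\psi_\alpha$ a translation, we see that $Y_c$ meets every Cantor set. An uncountable Borel set still contains a Cantor set after countably many points are removed \cite[13.6]{Kechris}, whence \ref{Y1}.

For \ref{Y2}, extend $\varphi$ to a continuous map $\psi$ from a $G_\delta$ subset of $\RR^2$ to $\RR^2$ \cite[3.8]{Kechris}. There is a Borel set $G$ in the domain of $\psi$ with $Z=G\cap Y_c$. It is enough to show that $G'=\{y\in G:\psi(y)\neq y\}$ has a countable image under $\psi$. Suppose not, and let $\pi:P\to G'$ be a continuous surjection from a Polish space \cite[13.7]{Kechris}. Remove from $P$ all the open sets whose image under $\psi\circ\pi$ is countable. There remains a nonempty closed set, each nonempty relatively open subset of which has an uncountable image. The usual Cantor scheme then yields a Cantor set in $P$ on which $\psi\circ\pi$ is injective. Its image under $\pi$ is a Cantor set $K\subseteq G'$ on which $\psi$ is injective. The triple $(c,K,\psi|_K)$ has some index $\alpha$. Then $y_\alpha\in Z$ and $\varphi(y_\alpha)\notin Y$, a contradiction.
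\end{proof}

We fix such a family. By \ref{Y1}, each $Y_c\cap\Omega$ is dense in the plane and each $Y_c\cap Q_k$ is infinite. The next lemma is what will rule out patching.

\begin{lemma}\label{lem:cover}
If $Y_c\cap\Omega$ is the union of countably many relatively closed sets $F_i$ whose pairwise intersections are finite, then one of them is equal to $Y_c\cap\Omega$. In particular, $Y_c\cap\Omega$ is connected.
\end{lemma}

\begin{proof}
Let $\overline F_i$ be the closure of $F_i$ in $\Omega$. Let $\Lambda$ be the union of $\Omega\setminus\bigcup_i\overline F_i$ and of the sets $\overline F_i\cap\overline F_{i'}$ for $i\neq i'$. It is a Borel set whose intersection with $Y_c$ is countable, so it is countable by \ref{Y1}. A connected open subset of the plane remains arcwise connected when countably many points are removed. Thus $\Omega\setminus\Lambda$ is arcwise connected, and it is the disjoint union of the relatively closed sets $\overline F_i\setminus\Lambda$. By Sierpi\'nski's theorem \cite[6.1.27]{Engelking}, a countable cover of an arc by disjoint closed sets has only one nonempty member. Hence some $\overline F_i$ contains $\Omega\setminus\Lambda$. Then $\overline F_i=\Omega$ and $F_i=Y_c\cap\Omega$.
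\end{proof}

\subsection{Gluing schemes}
\label{subsec:schemes}

\begin{definition}\label{dfn:scheme}
Let $\kappa\geq\cc$. A \emph{gluing scheme of size $\kappa$} consists of:
\begin{itemize}
\item a set $E$ with $|E|\leq\kappa$ and equivalence relations $\sim_k$ on $E$, for $k\in\omega$;
\item a set $H\subseteq\cc\times E$, whose elements are called \emph{sheets};
\item a partition of $H$ into nonempty \emph{blocks} $(H_j)_{j\in J}$ with $|J|=\kappa$, such that two sheets $(c,e)$ and $(c,e')$ lie in the same block whenever $e\sim_k e'$ for some $k$.
\end{itemize}
We write $E(c)=\{e\in E:(c,e)\in H\}$.
\end{definition}

The sheet $(c,e)$ stands for a copy of $Y_c$ in a plane named $e$, and $e\sim_k e'$ means that the planes $e$ and $e'$ are glued along $Q_k$. We will see that along each sheet, a continuous map depends on only finitely many sheets. The following definition records the constraints on this dependence.

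\begin{definition}\label{dfn:trace}
A \emph{trace} on a block $H_j$ assigns to each $(c,e)\in H_j$ a finite set $N(c,e)\subseteq E(c)$, in such a way that:
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $(c,e),(c',e)\in H_j$, then $N(c,e)=N(c',e)$.
\item\label{N2} If $(c,e),(c,e')\in H_j$, if $e\sim_k e'$, and if the elements of $N(c,e)$ are pairwise $\sim_k$-inequivalent, then each of them is $\sim_k$-equivalent to an element of $N(c,e')$.
\end{enumerate}
The scheme is \emph{rigid} if for each trace $N$ on each block, some sheet $(c,e)$ of that block satisfies $N(c,e)\subseteq\{e\}$.
\end{definition}

\begin{example}\label{ex:small}
Let $E$ be a singleton, let $H=\cc\times E$, and let each block consist of one sheet. This scheme has size $\cc$ and is trivially rigid.
\end{example}

\begin{proposition}\label{prop:schemes}
There is a rigid gluing scheme of each size $\kappa\geq\cc$.
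\end{proposition}

\begin{proof}
By Example~\ref{ex:small}, we can assume that $\kappa>\cc$. Choose a regular uncountable cardinal $\lambda$ and regular cardinals $\kappa_i>\lambda$, for $i<\lambda$, whose supremum is $\kappa$. If $\kappa$ is regular, take $\lambda=\aleph_1$ and $\kappa_i=\kappa$; if it is singular, take $\lambda=(\cf\kappa)^+$ and suitable successor cardinals $\kappa_i$.

For a regular uncountable $\mu$, the ordinals of cofinality $\omega$ below $\mu$ can be split into $\mu$ disjoint stationary sets \cite[Theorem~8.10]{Jech}. Let $(R_i)_{i<\lambda}$ be such a partition for $\lambda$, and let $(R_{i,\alpha})_{\alpha<\kappa_i}$ be one for $\kappa_i$. For each $\gamma<\kappa$ of cofinality $\omega$, fix a strictly increasing sequence $(\eta_\gamma(n))_{n\in\omega}$ with supremum $\gamma$.

\smallskip\noindent\emph{The scheme.}
Let $J=\{(i,\alpha):i<\lambda,\ \alpha<\kappa_i\}$ and $W_{(i,\alpha)}=R_i\times R_{i,\alpha}$. These sets are pairwise disjoint. Their union $W$, whose elements we write $w=(w_1,w_2)$, is well-ordered lexicographically. Let $E$ be the set of nonempty finite strictly decreasing sequences in $W$. We identify $W$ with the set of sequences of length one. The sheets are the pairs $(0,\sigma)$ and $(|\sigma|,\sigma)$, where $|\sigma|$ is the length of $\sigma\in E$. They are put in $H_j$ when the first entry of $\sigma$ is in $W_j$.

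The $\sim_k$ enumerate the following equivalence relations, which are equality outside of the cases described.
\begin{itemize}
\item For $n\geq1$, two sequences whose lengths are in $\{n,n+1\}$ are related by $\equiv_n$ if they have the same first $n$ entries.
\item For $r\in\{1,2\}$ and $n\in\omega$, two elements $w,v$ of the same $W_j$ are related by $\equiv_{r,n}$ if $\eta_{w_r}(n)=\eta_{v_r}(n)$ and their other coordinates are equal.
\end{itemize}
This is a scheme of size $\kappa$. Note that two distinct elements of $W$ are $\equiv_{r,n}$-inequivalent for all large $n$.

Let $N$ be a trace on $H_j$, where $j=(i,\alpha)$, and write $N(\sigma)=N(0,\sigma)$. By \ref{N1}, we have $N(\sigma)\subseteq E(|\sigma|)$, so the elements of $N(\sigma)$ have the same length as $\sigma$. We will find $w\in W_j$ with $N(w)\subseteq\{w\}$.

\smallskip\noindent\emph{A lower bound.}
We claim that $\last(\tau)\geq\last(\sigma)$ for all $\tau\in N(\sigma)$, where $\last$ denotes the last entry. Take a counterexample with $\last(\sigma)$ minimal, and let $n=|\sigma|$. Appending $\last(\tau)$ to $\sigma$ gives a sequence $\sigma'\in E$ with $\sigma\equiv_n\sigma'$. Distinct sequences of length $n$ are $\equiv_n$-inequivalent, so \ref{N2} provides $\tau'\in N(\sigma')$ with $\tau\equiv_n\tau'$. As $\tau'$ has length $n+1$, it extends $\tau$. Hence
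\[ \last(\tau')<\last(\tau)=\last(\sigma')<\last(\sigma), \]
which contradicts minimality. In particular,
\begin{equation}\label{eq:lower}
v\geq w\qquad\text{for all }w\in W_j\text{ and }v\in N(w).
\end{equation}

\smallskip\noindent\emph{An upper bound.}
Let $(r,\mu,R)$ be either $(1,\lambda,R_i)$ or $(2,\kappa_i,R_{i,\alpha})$. Fix a value for the coordinate other than the $r$-th, and for $\gamma\in R$ let $w^\gamma\in W_j$ be the element with this value whose $r$-th coordinate is $\gamma$. We claim that there is a club $C\subseteq\mu$ such that
\begin{equation}\label{eq:upper}
\gamma\in R\cap C,\quad v\in N(w^\gamma),\quad v_r<\mu\qquad\Longrightarrow\qquad v_r\leq\gamma.
\end{equation}
For $n\in\omega$ and $\beta<\mu$, choose $\gamma(n,\beta)\in R$ with $\eta_{\gamma(n,\beta)}(n)=\beta$ whenever there is one. Let $\theta(\beta)<\mu$ be an upper bound of the countable set
\[ \mu\cap\bigl\{\eta_{u_r}(n): n\in\omega,\ \gamma(n,\beta)\text{ is defined},\ u\in N(w^{\gamma(n,\beta)})\bigr\}. \]
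Let $C$ be the club of the ordinals $\gamma<\mu$ such that $\theta(\beta)<\gamma$ for all $\beta<\gamma$. Take $\gamma$ and $v$ as in \eqref{eq:upper}. For all large $n$, the elements of $N(w^\gamma)$ are pairwise $\equiv_{r,n}$-inequivalent. For such an $n$, put $\beta=\eta_\gamma(n)$. Then $w^\gamma\equiv_{r,n}w^{\gamma(n,\beta)}$, and \ref{N2} provides $u\in N(w^{\gamma(n,\beta)})$ with $\eta_{u_r}(n)=\eta_{v_r}(n)<\mu$. Thus $\eta_{v_r}(n)\leq\theta(\beta)<\gamma$. Letting $n$ grow, we get $v_r\leq\gamma$.

\smallskip\noindent\emph{Combining the bounds.}
By \eqref{eq:upper} with $r=1$, for each $\varepsilon\in R_{i,\alpha}$ there is $\delta(\varepsilon)\in R_i$ such that $v_1\leq\delta(\varepsilon)$ for all $v\in N((\delta(\varepsilon),\varepsilon))$. Since $\kappa_i$ is regular and larger than $\lambda$, there is a $\delta$ such that $\{\varepsilon:\delta(\varepsilon)=\delta\}$ is stationary in $\kappa_i$. Choose $\varepsilon$ in this set and in the club given by \eqref{eq:upper} for $r=2$ and first coordinate $\delta$. Let $w=(\delta,\varepsilon)$ and $v\in N(w)$. From $v_1\leq\delta$ and \eqref{eq:lower}, we obtain $v_1=\delta$ and $v_2\geq\varepsilon$. Since $v\in W$ and $v_1\in R_i$, we have $v_2<\kappa_i$, so that $v_2\leq\varepsilon$ by \eqref{eq:upper}. Hence $v=w$.
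\end{proof}

\section{The representation theorem}
\label{sec:representation}

Here is the precise form of the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\Vc$ be a variety, let $A\in\Vc$, and let $\kappa$ be a cardinal at least as large as $\cc$, $|A|$ and the size of $\Vc$. Let $B$ be the free extension of $A$ by $\kappa$ generators of each sort. There is a metric on $B$ for which each sort is connected and the following conditions on an operation $f$ on $B$ are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is polynomial;
\item $f$ is continuous;
\item $f$ is continuous in each variable separately.
\end{enumerate}
If $\kappa=\cc$ and if $A$ and the size of $\Vc$ are countable, the metric can be taken separable.
\end{theorem}

\begin{remark}
The bound $\cc$ cannot be lowered to a smaller infinite cardinal. Let $B$ be a free algebra of infinite rank in a nontrivial one-sorted variety. By Lemma~\ref{lem:rename}, a unary polynomial operation of $B$ is either constant or takes infinitely many values. So a metric for which all continuous operations are polynomial makes $B$ connected, and then $|B|\geq\cc$. If the signature is countable, the rank is at least $\cc$.
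\end{remark}

Adding one free generator of each sort to $A$ affects neither $B$ nor the hypotheses, so we assume that the sorts of $A$ are nonempty. We fix a rigid gluing scheme of size $\kappa$, which is that of Example~\ref{ex:small} when $\kappa=\cc$.

\subsection{Constructing the metric}
\label{subsec:metric}

For $y\in Y$ and $e\in E$, let $y^e$ be the pair $(y,L)$, where $L$ is the $\sim_k$-class of $e$ if $y\in Q_k$, and $L=\{e\}$ if $y\in\Omega$. We call $y$ the \emph{position} and $L$ the \emph{label} of this pair. Put
\[ X_j=\{y^e:(c,e)\in H_j,\ y\in Y_c\},\qquad X=\bigcup_{j\in J}X_j. \]
The $X_j$ are nonempty and of size at most $\kappa$. They are pairwise disjoint, because the $Y_c$ are disjoint and because of the condition on blocks in Definition~\ref{dfn:scheme}.

\paragraph{The chain of extensions} Split $J$ into sets $J_0,J_1,\dots$ of size $\kappa$. We assign sorts to the elements of $X$ by recursion. Suppose that
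\[ B^i=A\Bigl[\,\bigcup\{X_j:j\in J_0\cup\dots\cup J_{i-1}\}\Bigr] \]
has been defined, starting with $B^0=A$. It has at most $\kappa$ elements. Choose a family $(a_j,b_j)_{j\in J_i}$ of pairs of elements of $B^i$ of a common sort, in which each such pair occurs $\kappa$ times. Give to the elements of $X_j$ the sort of $a_j$. This defines $B^{i+1}$. In the end, $X$ has $\kappa$ elements of each sort, and we can identify $B$ with $A[X]=\bigcup_iB^i$.

\paragraph{Rounding} For $n\geq1$ and $t\in[0,1)$, the plane is partitioned into the squares
\[ C_{n,t}(v)=2^{-n}\bigl(v+(t,t)+[0,1)^2\bigr),\qquad v\in\ZZ^2. \]
Each square meets at most one of $\{o_0\},\{o_1\},Q_0,Q_1,\dots$. Let $D=S\times\ZZ^2\times\mathcal P(E)$, sorted by the first component. We define a substitution $q_{n,t}:B\to A[D]$ by recursion along the chain. Let $x=(y,L)\in X_j$ be a generator of sort $s$, and let $C=C_{n,t}(v)$ be the square containing $y$. Set
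\[ q_{n,t}(x)=\begin{cases}
q_{n,t}(a_j)&\text{if }o_0\in C,\\
q_{n,t}(b_j)&\text{if }o_1\in C,\\
(s,v,[L]_k)&\text{if $C$ meets $Q_k$},\\
(s,v,L)&\text{otherwise.}
\end{cases} \]
In the third case, $L$ is a singleton or a $\sim_k$-class, and $[L]_k$ is the $\sim_k$-class containing it.

For each $z\in B$, the map $t\mapsto q_{n,t}(z)$ is a \emph{step function}: it is constant on each member of a finite partition of $[0,1)$ into intervals, possibly reduced to points. It suffices to check this for generators, by induction along the chain. For a given generator, only finitely many $v$ and $k$ occur as $t$ varies, and the set of $t$ such that $C_{n,t}(v)$ meets a given convex set is an interval. We can therefore define, using Lebesgue measure,
\[ d_n(z,z')=\operatorname{Leb}\{t:q_{n,t}(z)\neq q_{n,t}(z')\},\qquad d=\sum_{n\geq1}2^{-n}d_n. \]
These are pseudometrics on $B$.

At a fine enough scale, rounding is merely a renaming. To make this precise, consider for $m\geq1$ the closed sets
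\[ P_m=\bigcup_kQ_k\ \cup\ \{y:\operatorname{dist}(y,\RR^2\setminus\Omega)\geq2^{-m}\}. \]
They increase with $m$ and cover $Y$. If $n\geq m$, the definition gives
\begin{equation}\label{eq:round}
q_{n,t}(y,L)=(s,v,L)\qquad\text{for each generator $(y,L)$ of sort $s$ with }y\in P_m\cap C_{n,t}(v).
\end{equation}
This renaming is injective on any set of generators whose distinct positions are at distance at least $2^{-n}$.

\begin{lemma}\label{lem:metric}
The function $d$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is a metric, and the polynomial operations are continuous.
\item For $j\in J$ and $e\in E$, the map from $\{o_0,o_1\}\cup\bigcup\{Y_c:(c,e)\in H_j\}$ to $B$ given by $o_0\mapsto a_j$, $o_1\mapsto b_j$ and $y\mapsto y^e$ is continuous.
\item If $\kappa=\cc$ and if $A$ and the size of $\Vc$ are countable, then $B$ is separable.
\end{enumerate}
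\end{lemma}

\begin{proof}
(a) Let $z\neq z'$. For $n$ large enough, every $q_{n,t}$ acts as an injective renaming on $\supp z\cup\supp z'$, so $d_n(z,z')=1$ by Lemma~\ref{lem:rename}. A polynomial operation $p$ preserves the kernel of each $q_{n,t}$, hence $d(p(\bar z),p(\bar z'))\leq\sum_id(z_i,z'_i)$.

(b) If two points of the domain lie in the same square $C_{n,t}(v)$, then their images are identified by $q_{n,t}$, in each of the four cases. The set of $t$ for which $y$ and $y'$ lie in different squares has measure at most $2^{n+1}\|y-y'\|$. So the map is continuous for each $d_n$, and hence for $d$.

(c) Here $E$ is a singleton and $A[D]$ is countable. The step functions $[0,1)\to A[D]$ form a separable pseudometric space, the distance being the measure of the set where two functions differ. The maps $z\mapsto(t\mapsto q_{n,t}(z))$ embed $B$ in a countable power of this space.
\end{proof}

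The next lemma says that supports are lower semicontinuous, as long as positions stay in some $P_m$.

\begin{lemma}\label{lem:support}
Let $z\in B$ have a support with $l$ elements $x_1,\dots,x_l$. Let $m\geq1$ and $\varepsilon>0$. There is a neighborhood $U$ of $z$ such that the following holds for each $z'\in U$ whose support has all its positions in $P_m$.
\begin{itemize}
\item There are distinct $x'_1,\dots,x'_l\in\supp z'$ such that $x'_i$ and $x_i$ have the same sort, the same label, and positions at distance less than $\varepsilon$.
\item If $\supp z'$ has no other element, then $z'$ is obtained from $z$ by renaming each $x_i$ into $x'_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By increasing $m$, we can assume that the positions of the $x_i$ are in $P_m$. Choose $n\geq m$ such that $2^{-n}$ is smaller than $\varepsilon$ and than the distance between any two distinct ones of these positions. Let $U=\{z':d_n(z,z')<1\}$. For $z'$ as in the statement, there is a $t$ such that $q=q_{n,t}$ identifies $z$ and $z'$. Let $\rho$ be the renaming \eqref{eq:round}. It is injective on $\supp z$, so Lemma~\ref{lem:rename} gives
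\[ \rho(\supp z)=\supp q(z)=\supp q(z')\subseteq\rho(\supp z'). \]
Choosing $x'_i\in\supp z'$ with $\rho(x'_i)=\rho(x_i)$ proves the first item. For the second, let $z''$ be the result of renaming each $x_i$ into $x'_i$ in $z$. Then $q(z'')=q(z)=q(z')$. Both $z'$ and $z''$ lie in $A[\{x'_1,\dots,x'_l\}]$, on which $q$ is injective, so they are equal.
\end{proof}

Let $B(m,l)$ be the set of elements of $B$ whose support has at most $l$ elements, all with positions in $P_m$, and put $B(m,-1)=\emptyset$. Since $P_m$ is closed, the first item of Lemma~\ref{lem:support} shows that $B(m,l)$ is closed in $B$.

\subsection{The continuous operations}

\subsubsection{The Sheet Lemma}

Fix $c<\cc$. Give to each $e\in E(c)$ the sort of $X_j$, where $H_j$ is the block of $(c,e)$. A \emph{$c$-polynomial} is an element $p$ of $A[X\sqcup E(c)]$. For $y\in Y_c$, let $p\ev y\in B$ be the result of substituting $y^e$ for each variable $e$. By Lemma~\ref{lem:metric}, the map $y\mapsto p\ev y$ is continuous. By Lemma~\ref{lem:rename},
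\begin{equation}\label{eq:supp}
\supp p\ev y\subseteq\{\text{parameters of }p\}\cup\{y^e: e\text{ is a variable of }p\}.
\end{equation}
Equality holds if $y$ is not the position of a parameter and the generators $y^e$ on the right are distinct. The latter condition is automatic for $y\in\Omega$. For $y\in Q_k$, it means that the variables of $p$ are pairwise $\sim_k$-inequivalent.

The central point of the proof is that there are no other continuous maps from $Y_c$ to $B$.

\begin{lemma}[Sheet Lemma]\label{lem:sheet}
For each continuous map $g:Y_c\to B$, there is a $c$-polynomial $p$ such that $g(y)=p\ev y$ for all $y\in Y_c$.
\end{lemma}

\begin{proof}
For a $c$-polynomial $p$, the set $F_p=\{y\in Y_c\cap\Omega:g(y)=p\ev y\}$ is closed in $Y_c\cap\Omega$. If $p\neq p'$, then $F_p\cap F_{p'}$ is finite. Indeed, when $y\in Y_c\cap\Omega$ is not the position of a parameter of $p$ or $p'$, evaluation at $y$ is an injective renaming on $\supp p\cup\supp p'$, so that $p\ev y\neq p'\ev y$. We will show that countably many $F_p$ cover $Y_c\cap\Omega$. By Lemma~\ref{lem:cover}, one of them is then equal to $Y_c\cap\Omega$, and the conclusion follows because this set is dense in $Y_c$.

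The space $Y_c$ is covered by the countably many relatively Borel sets
\[ g^{-1}\bigl(B(m,l)\setminus B(m,l-1)\bigr). \]
Fix one of them, say $Z_0$. As $Z_0$ is Lindel\"of, it is enough to find, for each $y_0\in Z_0$, an open neighborhood $Z$ of $y_0$ in $Z_0$ such that countably many $F_p$ cover $Z\cap\Omega$.

Let $z=g(y_0)$, and let $x_i=(y_i,L_i)$, for $1\leq i\leq l$, be the elements of its support. Take $\varepsilon>0$ such that any two distinct points among $y_1,\dots,y_l$ are at distance more than $2\varepsilon$. By Lemma~\ref{lem:support}, there is an open neighborhood $Z$ of $y_0$ in $Z_0$ such that, for $y\in Z$, the support of $g(y)$ consists of generators
\[ x_i(y)=(\varphi_i(y),L_i)\quad\text{with}\quad\|\varphi_i(y)-y_i\|<\varepsilon\qquad(1\leq i\leq l), \]
and $g(y)$ is obtained from $z$ by renaming each $x_i$ into $x_i(y)$. By the choice of $\varepsilon$, the generator $x_i(y)$ is the only element of $\supp g(y)$ with label $L_i$ whose position is within $\varepsilon$ of $y_i$.

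The maps $\varphi_i:Z\to Y$ are continuous. To see this, let $y\in Z$ and $0<\varepsilon'<\varepsilon-\|\varphi_i(y)-y_i\|$, and apply Lemma~\ref{lem:support} to $g(y)$. For all $y'\in Z$ near $y$, the support of $g(y')$ contains a generator with label $L_i$ and position within $\varepsilon'$ of $\varphi_i(y)$. By uniqueness, this generator is $x_i(y')$.

By \ref{Y2}, there is a countable set $\Lambda$ such that $\varphi_i(y)\in\{y\}\cup\Lambda$ for all $y\in Z$ and all $i$. Let $y\in Z\cap\Omega$. If $\varphi_i(y)=y$, then $x_i(y)$ is a generator whose position is in $Y_c\cap\Omega$, so $x_i(y)=y^e$ with $e\in E(c)$ and $L_i=\{e\}$. Otherwise $x_i(y)\in\Lambda\times\{L_i\}$. Hence $g(y)=p\ev y$, where $p$ is obtained from $z$ by renaming each $x_i$ either into the variable $e$ such that $L_i=\{e\}$, or into a generator in $\Lambda\times\{L_i\}$. There are only countably many such $p$.
\end{proof}

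\subsubsection{Proof of the theorem}

It remains to use the rigidity of the gluing scheme.

\begin{lemma}\label{lem:two-points}
Let $f:B_s\to B_{s'}$ be continuous and let $a,b\in B_s$. There is a unary polynomial $p$ such that $f(a)=p(a)$ and $f(b)=p(b)$.
\end{lemma}

\begin{proof}
Choose $j\in J$ with $(a_j,b_j)=(a,b)$. For each sheet $(c,e)\in H_j$, Lemmas~\ref{lem:metric}(b) and~\ref{lem:sheet} provide a $c$-polynomial $p_{c,e}$ such that
\[ f(y^e)=p_{c,e}\ev y\qquad\text{for all }y\in Y_c. \]
Let $N(c,e)\subseteq E(c)$ be the set of its variables. We check that $N$ is a trace.

For \ref{N1}, let $(c,e),(c',e)\in H_j$ and $u\in N(c,e)$. Pick $y\in Y_c\cap\Omega$ which is not the position of a parameter of $p_{c,e}$ or $p_{c',e}$, and pick a sequence $y_n\in Y_{c'}\cap\Omega$ converging to $y$. By Lemma~\ref{lem:metric}(b),
\[ p_{c',e}\ev{y_n}=f(y_n^e)\longrightarrow f(y^e)=p_{c,e}\ev y. \]
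The support of the limit contains $(y,\{u\})$, by the equality case of \eqref{eq:supp}. The $y_n$ lie in a compact subset of $\Omega$, so by \eqref{eq:supp} the supports of the $p_{c',e}\ev{y_n}$ have their positions in a single $P_m$. By Lemma~\ref{lem:support}, for large $n$ the support of $p_{c',e}\ev{y_n}$ contains a generator with label $\{u\}$ whose position is too close to $y$ for it to be a parameter. By \eqref{eq:supp}, it is of the form $(y_n,\{u'\})$ with $u'\in N(c',e)$. Thus $u\in N(c',e)$, and \ref{N1} follows by symmetry.

For \ref{N2}, let $(c,e),(c,e')\in H_j$ with $e\sim_ke'$, and suppose that the elements of $N(c,e)$ are pairwise $\sim_k$-inequivalent. Pick $y\in Y_c\cap Q_k$ which is not the position of a parameter of $p_{c,e}$ or $p_{c,e'}$. Since $y^e=y^{e'}$, we have $p_{c,e}\ev y=p_{c,e'}\ev y$. For $u\in N(c,e)$, the generator $y^u$ is in the support of the left-hand side. Applying \eqref{eq:supp} to the right-hand side, we find $u'\in N(c,e')$ with $y^u=y^{u'}$, that is, $u\sim_ku'$.

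As the scheme is rigid, some $(c,e)\in H_j$ satisfies $N(c,e)\subseteq\{e\}$. Then $p=p_{c,e}$ is a unary polynomial, and $f(y^e)=p(y^e)$ for all $y\in Y_c$. Letting $y$ tend to $o_0$ and to $o_1$ in the dense set $Y_c$, we obtain $f(a)=p(a)$ and $f(b)=p(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the metric $d$ of \S~\ref{subsec:metric}. Lemma~\ref{lem:metric} gives (i)$\Rightarrow$(ii) and the assertion on separability, and (ii)$\Rightarrow$(iii) is trivial.

Suppose that $f$ is separately continuous. By Lemma~\ref{lem:two-points}, each unary operation obtained from $f$ by fixing all the arguments but one preserves every congruence of $B$. Changing one argument at a time, we see that $f$ preserves every congruence. By Lemma~\ref{lem:affine}, it is polynomial.

Finally, let $a,b\in B_s$. Choose $j$ with $(a_j,b_j)=(a,b)$ and a sheet $(c,e)\in H_j$. The set $\{o_0,o_1\}\cup Y_c$ is connected, since its dense subset $Y_c\cap\Omega$ is connected by Lemma~\ref{lem:cover}. By Lemma~\ref{lem:metric}(b), it has a continuous image in $B_s$ containing $a$ and $b$. Hence $B_s$ is connected.
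\end{proof}

\section{Spaces and equations}
\label{sec:equations}

\subsection{Completeness of interpretability}

In this subsection, equations are one-sorted and spaces are nonempty. We recall some terminology from \cite{GarciaTaylor} and \cite[\S~4]{TaylorClass}. We write $T\models\Sigma$ when the space $T$ is compatible with $\Sigma$. A set of equations $\Gamma$ is \emph{interpretable} in $\Sigma$, written $\Gamma\leq\Sigma$, if its operation symbols can be replaced by terms of $\Sigma$ in such a way that its equations become consequences of $\Sigma$. As usual, a constant symbol may be interpreted by a provably constant unary term. Up to equivalence, this preorder is a large lattice, the \emph{interpretability lattice}.

We denote by $\Sigma^+$ the result of adding a new constant symbol to the signature of $\Sigma$. It is the join of $\Sigma$ and of the theory of a constant, $u(x)\approx u(y)$. If $T\models\Sigma$ and $\Gamma\leq\Sigma^+$, then $T\models\Gamma$, because constant maps and composites of continuous maps are continuous. One space is enough to witness the converse.

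\begin{theorem}\label{thm:generic}
For each set of equations $\Sigma$, there is a connected metrizable space $T_\Sigma$ such that for every $\Gamma$,
\[ T_\Sigma\models\Gamma\iff\Gamma\leq\Sigma^+. \]
If the signature of $\Sigma$ is countable, $T_\Sigma$ can be taken separable.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to the initial algebra (possibly empty) of the variety defined by $\Sigma$, with the least admissible $\kappa$. We get a free algebra on an infinite set $X$, and we let $T_\Sigma$ be its underlying space. Since $T_\Sigma\models\Sigma$, the implication from right to left holds.

Suppose that $T_\Sigma\models\Gamma$. The continuous operations which witness this are polynomial, so they are given by terms of $\Sigma$ with parameters in $X$. After substitution of these terms, the two sides of an equation of $\Gamma$ define the same operation. Evaluating them at distinct generators other than the parameters shows that their equality is a consequence of $\Sigma$, the parameters being treated as variables. It remains a consequence when every parameter is replaced by the new constant. Thus $\Gamma\leq\Sigma^+$.
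\end{proof}

\begin{corollary}\label{cor:completeness}
The following are equivalent for two sets of equations $\Sigma$ and $\Gamma$:
\begin{itemize}
\item Every space compatible with $\Sigma$ is compatible with $\Gamma$.
\item Every connected metrizable space compatible with $\Sigma$ is compatible with $\Gamma$.
\item $\Gamma\leq\Sigma^+$.
\end{itemize}
In particular, this relation is recursively enumerable for finite $\Sigma$ and $\Gamma$. \qed
\end{corollary}

For any space $T$, the class $I(T)=\{\Gamma:T\models\Gamma\}$ is a principal ideal of the interpretability lattice, generated by the clone of $T$ \cite[\S~4.3.1]{TaylorClass}. It contains the theory of a constant. Conversely, if the theory of a constant is interpretable in $\Sigma$, then $\Sigma^+\leq\Sigma$ and $I(T_\Sigma)$ is generated by $\Sigma$. This classifies the ideals that occur.

\begin{corollary}\label{cor:ideals}
An ideal of the interpretability lattice is of the form $I(T)$ if and only if it is principal and contains the theory of a constant. The space $T$ can always be chosen connected and metrizable. \qed
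\end{corollary}

\begin{example}
Let $\mathcal K$ be a nontrivial variety of lattices, and let $\Sigma$ axiomatize its bounded members, with constants $0$ and $1$. We claim that $T_\Sigma$ is compatible with a lattice variety $\mathcal L$ if and only if $\mathcal L$ contains $\mathcal K$ or its dual. The condition is clearly sufficient. If $T_\Sigma$ is compatible with $\mathcal L$, then $\mathcal L$ is interpretable in $\Sigma$. Up to equivalence, the binary terms of $\Sigma$ are $0$, $1$, $x$, $y$, $x\wedge y$ and $x\vee y$, and only the last two are commutative and idempotent. By absorption, the interpretation either fixes or exchanges $\wedge$ and $\vee$. The claim follows, since $\mathcal K$ is generated by its finitely generated members, which are bounded.

Thus a lattice variety is determined up to duality by the separable metrizable spaces compatible with it. When $\mathcal K$ is the variety of all lattices, $T_\Sigma$ admits a lattice structure but no modular one, and in fact none satisfying a nontrivial lattice identity. This answers the question of Taylor recalled in the introduction, as it is asked for arbitrary spaces.
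\end{example}

\subsection{Categories with finite products}
\label{subsec:categories}

With many sorts, Theorem~\ref{thm:main} becomes an embedding theorem which is full up to parameters.

\begin{theorem}\label{thm:categories}
Let $\cC$ be a small category with finite products in which the product projections are epimorphisms. There is a faithful functor $M$ from $\cC$ to metrizable spaces, with nonempty connected values, which preserves all the finite limits that exist in $\cC$ and has the following property. The continuous maps $M(U)\to M(V)$ are exactly the maps $M(f)(a,-)$, where $f:\Pi\times U\to V$ is an arrow of $\cC$ and $a\in M(\Pi)$.
\end{theorem}

\begin{proof}
The functors $\cC\to\mathbf{Set}$ preserving finite products form a variety. It has a sort for each object, a unary operation for each arrow, pairing operations, and a constant of terminal sort. By the Yoneda lemma, the free algebra on a finite sorted set $F$ is $\cC(\Pi_F,-)$, where $\Pi_F$ is the product of the sorts of the elements of $F$. An arbitrary free algebra is a filtered colimit of these representable functors, so it preserves the finite limits of $\cC$.

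Let $A$ be free on one generator of each sort, and carry out the construction of \S~\ref{subsec:metric}. Both $B$ and $A[D]$ are free algebras. Put $M(U)=B_U$. Let $(\pi_i:U\to U_i)_i$ be a finite limit cone in $\cC$. Then $B_U$ is the limit of the $B_{U_i}$ as a set. The $\pi_i$ are also jointly injective in $A[D]$ and they commute with the $q_{n,t}$, so that
\[ d(z,z')\leq\sum_id(\pi_iz,\pi_iz')\qquad\text{for all }z,z'\in B_U. \]
Since the $\pi_i$ are continuous, $B_U$ has the limit topology.

If $f,f':U\to V$ agree on a generator $x$ of sort $U$, then they agree after composition with the projection $\Pi_F\to U$ associated with $x$, for some finite $F\ni x$. As this projection is an epimorphism, $f=f'$. So $M$ is faithful. Finally, a polynomial with one variable of sort $U$ and values of sort $V$ is represented by an arrow $\Pi_F\times U\to V$, where $F$ is a finite set of free generators of $B$. These generators form an element $a\in M(\Pi_F)$, and we conclude by Theorem~\ref{thm:main}.
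\end{proof}

\section{Conclusion}

We have shown that continuity on a metrizable space forces no operations beyond composites and constants, whatever the equations. This classifies the clones of spaces up to mutual interpretability. It does not classify them up to isomorphism, since the constants that we add are free. Which algebras carry a topology whose continuous operations are exactly the polynomials remains to be understood.

It would also be interesting to know for which smaller classes of spaces Corollary~\ref{cor:completeness} holds. It fails for compact Hausdorff spaces, because the only one compatible with lattice-ordered groups is the point (see \cite[\S~6.2]{TaylorClass}). Our spaces are built with the axiom of choice and are far from complete. We do not know whether $T_\Sigma$ can be taken Polish for every countable $\Sigma$.

\begin{thebibliography}{99}
\small

\bibitem{Bergman} G.~M. Bergman, \emph{Simplicial complexes with lattice structures}, Algebr. Geom. Topol. 17 (2017), 439--486. arXiv:1602.00034.

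\bibitem{Corner} A.~L.~S. Corner, \emph{Fully rigid systems of modules}, Rend. Sem. Mat. Univ. Padova 82 (1989), 55--66.

\bibitem{Engelking} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{GarciaTaylor} O.~C. Garc\'{\i}a and W.~Taylor, \emph{The lattice of interpretability types of varieties}, Mem. Amer. Math. Soc. 50 (1984), no.~305.

\bibitem{GM} S.~Ghilardi and J.~Marqu\`es, \emph{A completeness theorem for topological doctrines}, arXiv preprint, July 2025.

\bibitem{deGroot} J.~de Groot, \emph{Groups represented by homeomorphism groups I}, Math. Ann. 138 (1959), 80--102.

\bibitem{HM} S.~Hartman and J.~Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. 5 (1958), 167--169.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, 3rd ed., Springer, Berlin, 2003.

\bibitem{KaarliPixley} K.~Kaarli and A.~F. Pixley, \emph{Polynomial Completeness in Algebraic Systems}, Chapman \& Hall/CRC, Boca Raton, 2001.

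\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{vanMill} J.~van Mill, \emph{A topological group having no homeomorphisms other than translations}, Trans. Amer. Math. Soc. 280 (1983), 491--498.

\bibitem{Shelah} S.~Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. 18 (1974), 243--256.

\bibitem{SichlerTrnkova} J.~Sichler and V.~Trnkov\'a, \emph{Clones in topology and algebra}, Acta Math. Univ. Comenianae 66 (1997), 243--260.

\bibitem{Swierczkowski} S.~\'Swierczkowski, \emph{Topologies in free algebras}, Proc. London Math. Soc. (3) 14 (1964), 566--576.

\bibitem{TaylorClone} W.~Taylor, \emph{The Clone of a Topological Space}, Heldermann, Berlin, 1986.

\bibitem{TaylorSpaces} W.~Taylor, \emph{Spaces and equations}, Fund. Math. 164 (2000), 193--240.

\bibitem{TaylorClass} W.~Taylor, \emph{Classification of finite-dimensional compact topological algebras, preliminary report}, 2014. arXiv:1402.3734.

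\bibitem{TrnkovaSemirigid} V.~Trnkov\'a, \emph{Semirigid spaces}, Trans. Amer. Math. Soc. 343 (1994), 305--325.

\bibitem{TrnkovaCoconnected} V.~Trnkov\'a, \emph{Clones, coclones and coconnected spaces}, Acta Math. Univ. Comenianae 69 (2000), 241--259.

\bibitem{Wallace} A.~D. Wallace, \emph{The structure of topological semigroups}, Bull. Amer. Math. Soc. 61 (1955), 95--112.

\end{thebibliography}

\end{document}
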